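\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\Svir}{{\mathcal{SV}ir_{q,k}}}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chNS}{\operatorname{ch}_{\mathrm{NS}}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
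\newcommand{\sY}{\mathsf{Y}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\title[Representations of the quantum $\mathcal N=2$ algebra]
{The quantum $\mathcal N=2$ superconformal algebra:
Kazama--Suzuki correspondence and irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Awata, Harada, Kanno and Shiraishi introduced a quantum deformation $\Svir$ of the
$\mathcal N=2$ superconformal algebra and represented it on a twisted Wakimoto module.
We show that an explicit change of currents turns every smooth charge-graded
$\Uq$-module of level $k$ into a module over $\Svir$.
This is an isomorphism of categories when $q^{k+2}$ is not a root of unity.
At the remaining levels it gives an equivalence after a Heisenberg factor is removed.
We then compute the character of every irreducible highest weight module of $\Svir$,
in both sectors, for every level $k$ and every $q$ which is not a root of unity.
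In particular, the characters of the unitary minimal models survive the deformation,
and they belong to a family labelled by two integers which need not be coprime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the representation theory of the $\mathcal N=2$ superconformal algebra (SCA)
comes from its relation with $\widehat{\mathfrak{sl}}_2$.
The Kazama--Suzuki construction \cite{KS} produces $\mathcal N=2$ modules from
$\widehat{\mathfrak{sl}}_2$-modules. Feigin, Semikhatov and Tipunin \cite{FST} showed that it
identifies categories of highest weight type up to spectral flow.
This accounts for the characters of the unitary minimal models \cite{Do}, \cite{Matsuo},
and for many others \cite{FSST}.

A quantum deformation $\Svir$ of the $\mathcal N=2$ SCA, analogous to the deformed Virasoro algebra
\cite{SKAO}, was found by Awata, Harada, Kanno and Shiraishi \cite{AHKS}.
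For generic parameters they proved that it acts on a family of Fock spaces, obtained by changing one
boson in the Wakimoto representation of $\Uq$. They also conjectured a formula for its Kac determinant.
In this paper we extend their theorem from Wakimoto modules to arbitrary smooth charge-graded modules,
and prove a converse. We use this to find all irreducible highest weight characters.
Thus we obtain the rank of the Kac matrix at every highest weight and every level,
whereas a determinant only decides whether this rank is maximal.

Throughout, $q=e^\hbar$ is not a root of unity and $k\in\C$ is arbitrary. We put
\begin{gather*}
\kappa=q-q^{-1},\qquad [n]=(q^n-q^{-n})/\kappa,\qquad c=q^k,\qquad d=q^{k+1},\qquad t=q^{k+2},\\
\delta(z)=\sum_{n\in\Z}z^n,\qquad \varphi(p)=\prod_{n\ge1}(1-p^n).
\end{gather*}
Let $N\in\{1,2,\dots,\infty\}$ be the multiplicative order of $t^2$, and set $p^\infty=0$.
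We call $k$ \emph{critical} if $N<\infty$. The usual critical level $k=-2$ has $N=1$.

\subsection{Modules over $\Svir$}

We work in the Neveu--Schwarz (NS) sector. The Ramond sector is equivalent to it
(Remark \ref{Ramond}). Every module is graded by a charge, $V=\bigoplus_{j\in\Z}V_j$.
The operator $J$ acts on $V_j$ by $j$, and morphisms preserve the charge.

\begin{dfn}\label{module}
A module over $\Svir$ has operators $H_m$ $(m\in\Z\setminus\{0\})$ and an invertible $K_0^+=K_0^-$
of charge $0$, and $G^\pm_r$ $(r\in\Z+\frac12)$ of charge $\pm1$. Put
\begin{gather*}
K^\pm(z)=K_0^\pm\exp\Bigl(\kappa\sum_{m>0}H_{\pm m}z^{\mp m}\Bigr),\qquad
G^\pm(z)=\sum_r G^\pm_rz^{-r},\\
K(z)=K^-(z)K^+(z)=\sum_nK_nz^{-n}.
\end{gather*}
We require smoothness: on each vector, $K^+(z)$ and $G^\pm(z)$ involve finitely many negative powers of $z$.
The relations are
\begin{align}
&[H_m,H_n]=\frac{[km][(k+2)m]}{m}\delta_{m+n,0},\qquad [K_0^+,H_m]=0,\label{R1}\\
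&[H_m,G^\pm_r]=\pm\frac{[(k+2)m]}{m}t^{\mp m}G^\pm_{r+m},\qquad
K_0^+G^\pm_r=t^{\pm1}G^\pm_rK_0^+,\label{R2}\\
&\{G^\pm_r,G^\pm_s\}=0,\label{R3}\\
&d^{-1}\{G^+_{r+1},G^-_s\}-d\{G^+_r,G^-_{s+1}\}
=\kappa^{-1}\bigl(d^{2(r-s)}K_{r+s+1}-t^{r-s}\delta_{r+s+1,0}\bigr).\label{R4}
\end{align}
\end{dfn}

If $[k+1]\ne0$, then \eqref{R4} says exactly that there are operators $T_n$ with
\begin{equation}\label{T}
\kappa^2\{G^+_r,G^-_s\}=\frac{d^{2(r-s)}}{[k+1]}K_{r+s}-t^{r-s}\delta_{r+s,0}+d^{r-s}T_{r+s}.
\end{equation}
The presentation in \cite{AHKS} consists of \eqref{R1}--\eqref{R3}, \eqref{T}, and further relations
for $T_n$, one of them quartic. It makes sense for $[k+2][2k+2]\ne0$.
We show in Proposition \ref{reduced} that the further relations are automatic.
So Definition \ref{module} describes the smooth charge-graded modules of the algebra of \cite{AHKS},
and extends that notion to all $k$.
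It is often convenient to use $\Gamma^\pm(z)=G^\pm(t^{\pm1}z)$.

\subsection{The correspondence with $\Uq$}

Let $U$ be $\Uq$ at level $k$. Its Drinfeld generators are $\sK^{\pm1}$ and $\alpha_m$ $(m\neq0)$,
of charge $0$, and the modes of $X^\pm(z)=\sum_nX^\pm_nz^{-n}$, of charge $\pm1$.
With $\psi_\pm(z)=\sK^{\pm1}\exp(\pm\kappa\sum_{m>0}\alpha_{\pm m}z^{\mp m})$, the relations are
\begin{align}
&[\alpha_m,\alpha_n]=\frac{[2m][km]}{m}\delta_{m+n,0},\qquad[\sK,\alpha_m]=0,\label{U1}\\
&[\alpha_m,X^\pm(z)]=\pm\frac{[2m]}{m}c^{\mp\max(m,0)}z^mX^\pm(z),\qquad
\sK X^\pm(z)=q^{\pm2}X^\pm(z)\sK,\label{U2}\\
&(z-q^{\pm2}w)X^\pm(z)X^\pm(w)+(w-q^{\pm2}z)X^\pm(w)X^\pm(z)=0,\label{U3}\\
&[X^+(z),X^-(w)]=\kappa^{-1}\bigl(\delta(c^2w/z)\psi_+(cw)-\delta(w/z)\psi_-(w)\bigr).\label{U4}
\end{align}
In the notation of \cite[\S5]{AHKS}, $X^+(z)=E(q^{-k/2}z)$ and $X^-(z)=F(q^{k/2}z)$.
Modules over $U$ are assumed to be smooth for $\psi_+(z)$ and $X^\pm(z)$.

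\begin{thm}\label{main1}
On a $U$-module $V$ define, for $m>0$,
\begin{equation}\label{dictionary}
\begin{gathered}
\beta_m=\frac{\alpha_{-m}}{[2m]},\qquad
D^\pm(z)=\exp\Bigl(\pm\sum_{m>0}q^{\pm2m}\beta_mz^m\Bigr),\\
H_m=\alpha_m,\qquad H_{-m}=[(k+2)m]\beta_m,\qquad K_0^\pm=\sK c^J,\\
\Gamma^+(z)=z^{1/2}D^+(z)X^+(z)(qz)^J,\qquad
\Gamma^-(z)=z^{1/2}D^-(z)X^-(z)(qz)^{-J}\sK .
\end{gathered}
\end{equation}
\begin{enumerate}
\item These operators make $V$ a module over $\Svir$.
\item If $N=\infty$, this is an isomorphism from the category of $U$-modules to the category of
$\Svir$-modules.
\item If $N<\infty$, put $V^0=\bigcap_{m>0}\ker\alpha_{mN}$. Then $V\mapsto V^0$ is an equivalence
between the $U$-modules in which each vector is killed by all but finitely many monomials in
$\alpha_N,\alpha_{2N},\dots$, and the $\Svir$-modules on which the central elements $H_{mN}$ $(m\ne0)$ vanish.
\end{enumerate}
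\end{thm}

For a Wakimoto module, \eqref{dictionary} gives the representation of \cite[\S7]{AHKS},
up to the normalization of the zero modes.

\subsection{Irreducible characters}

A \emph{highest weight module} has a bigrading $V=\bigoplus V_{n,j}$, $n\in\frac12\Z_{\ge0}$,
in which a mode of index $m$ lowers $n$ by $m$.
It is generated by a vector $v$ of charge $0$ which spans the part $n=0$.
Its character is $\ch V=\sum\dim V_{n,j}\,p^nx^j$. For $u,y\in\C^\times$ put
\[
g_\ell=u\kappa^{-2}\bigl(y+y^{-1}-uq^{2\ell}-u^{-1}q^{-2\ell}\bigr)\qquad(\ell\in\Z+\tfrac12).
\]
The highest weight is $(u,y)$ if $K^+_0v=uv$ and $G^+_{1/2}G^-_{-1/2}v=d\,g_{-1/2}v$.
For $[k+1]\neq0$ the second condition reads $T_0v=hv$ with
$h=u(y+y^{-1})-\frac{[k+2]}{[k+1]}u^2$, so $y/q$ is the second parameter of \cite[\S3]{AHKS}.
There is a unique irreducible module $L(u,y)=L(u,y^{-1})$ of each highest weight.
We express its character through the classical Verma character
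\[
\chNS=\prod_{n\ge1}\frac{(1+xp^{n-1/2})(1+x^{-1}p^{n-1/2})}{(1-p^n)^2}
=\frac1{\varphi(p)^3}\sum_{j\in\Z}x^jp^{j^2/2}.
\]

\begin{dfn}\label{numerator}
Put
\[
\Lambda=\{(r,s)\in\Z^2\mid y^2=q^{2r}t^{-2s}\},\qquad
\Lambda_+=\{(r,s)\in\Lambda\mid r(2s+1)>0\}.
\]
Define $\Theta_y(p,x)=\sum\theta_{n,j}p^nx^j$ as follows. If $\Lambda_+$ is empty, $\Theta_y=1$.
Otherwise there are two cases.
\begin{enumerate}
\item[(a)] Either $N<\infty$, or $\Lambda$ is a single point, or $\Lambda$ contains a point with $r=0$.
Let $(r_1,s_1)\in\Lambda_+$ minimize $r(2s+1)$. Then
\[
\Theta_y=\frac{1-p^{r_1s_1}x^{-r_1}}{1-p^{N|r_1|}}.
\]
\item[(b)] In all other cases $\Lambda=(r_0,s_0)+\Z(a,b)$, with $0\le s_0<b$, $a\ne0$ and $a\nmid r_0$.
Let $i_0=\lfloor r_0/a\rfloor$. Then
\[
\Theta_y=1+\sum_{\substack{i\in\Z\\ ai(i+i_0)>0}}p^{abi^2+(br_0-as_0)i}x^{ai}
-\sum_{(r,s)\in\Lambda_+}p^{rs}x^{-r}.
\]
\end{enumerate}
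\end{dfn}

\begin{thm}\label{main2}
Let $k\in\C$ and $u,y\in\C^\times$ be arbitrary.
\begin{enumerate}
\item Suppose that no $g_\ell$ vanishes. Replacing $y$ by $y^{-1}$ if necessary, assume that
$y^2\notin q^{2\Z_{>0}}$. Then
\[
\ch L(u,y)=\varphi(p^N)^2\,\chNS\cdot\,\Theta_y(p,1).
\]
\item Suppose that $g_{\epsilon\ell}=0$, where $\epsilon=\pm1$ and $\ell>0$ is minimal for this sign.
Replacing $y$ by $y^{-1}$ if necessary, assume that $y=u^\epsilon q^{2\ell}$. Then
\[
\ch L(u,y)=\varphi(p^N)^2\,\chNS\cdot\sum_{n,j}\frac{\theta_{n,j}\,p^n}{1+x^\epsilon p^{\ell+j}},
\]
with the fractions expanded in increasing powers of $p$.
\end{enumerate}
\end{thm}

The case $\Lambda=(r,0)+\Z(a,b)$ with $0<r<a$ reads as follows.

\begin{cor}\label{minimal}
Suppose that the group $\{(r,s)\in\Z^2\mid q^{2r}=t^{2s}\}$ is generated by $(a,b)$, with $a\ge2$, $b\ge1$.
Let $\ell,\ell'\in\frac12+\Z_{\ge0}$ and $r=\ell+\ell'<a$. Then
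\[
\ch L(q^{\ell'-\ell},q^r)=\chNS\cdot\sum_{i\in\Z}
\frac{p^{bi(ai+r)}(1-p^{2ai+r})}{(1+xp^{ai+\ell})(1+x^{-1}p^{ai+\ell'})}.
\]
\end{cor}

For $k\in\Z_{\ge0}$ we have $(a,b)=(k+2,1)$, and these are the unitary minimal characters of
\cite{Do}, \cite{Matsuo}. In contrast with the classical relation $k+2=a/b$, the integers $a$ and $b$
need not be coprime: any pair occurs, for $k+2=(a+\pi\sqrt{-1}/\hbar)/b$.

\subsection{Scope of the article and earlier work}

The theorems cover all parameters allowed in \cite{AHKS}, and also the levels excluded there.
As in \cite{AHKS}, the case where $q$ is a root of unity is not treated.

That $\Svir$ and $\Uq$ share a deformed parafermion is the starting point of \cite{AHKS}.
Related gluing constructions appear in \cite{Ha} and \cite{FJM}.
The device of multiplying a Drinfeld current by half of a vertex operator, so as to simplify its
exchange relation, is due to Ding and Feigin \cite{DF}.
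For Theorem \ref{main2} we adapt three classical methods.
The first is Mathieu's twisted localization \cite{Mathieu}; see \cite{KR}, \cite{Ka} for the characters of
relaxed modules over affine Lie algebras.
The second is the Jantzen filtration, as used in \cite{KK}, \cite{Mal}, \cite{As}.
The third is Adamovi\'c's reduction to free fermions at the critical level \cite{Ad}.
As an intermediate step we need the highest weight characters of $\Uq$.
For formal $q$, and for generic $q$ with rational weights, they follow from \cite{EK}.
This does not cover our parameters, so we include a proof.
At the critical levels we also use the work of Bouwknegt and Pilch \cite{BP}
on the deformed Virasoro algebra.

Section \ref{sec:reduced} treats the relations for $T_n$ and highest weight modules.
Theorem \ref{main1} is proved in Section \ref{sec:KS}.
Section \ref{sec:reduction} reduces Theorem \ref{main2} to a statement about $\Uq$.
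That statement is proved in Section \ref{sec:noncritical} for non-critical levels, and in
Section \ref{sec:critical}, by means of a free field representation, for critical ones.
Two computations are deferred to the appendices.

\section{The current $T(z)$ and highest weight modules}\label{sec:reduced}

Assume that $[k+1]\ne0$ and put $T(z)=\sum T_nz^{-n}$. By \eqref{T}, the products $G^+(z)G^-(w)$
and $-G^-(w)G^+(z)$ are the two expansions of one series $\mathcal R(z,w)$ with denominator
$(z-d^2w)(z-d^4w)(z-t^2w)$. If $[k+2][2k+2]\ne0$, we may therefore set
$W(z)=-\kappa^3\mathcal R(z,z)$. Reordering the modes by \eqref{T} and summing three geometric series
gives the modes $W_m$ of \cite[Definition 1.1]{AHKS}; see \cite[\S2]{AHKS}. Write
\[
P^\pm(z)=K^-(z)G^\pm(z)K^+(z)=\sum_r P^\pm_rz^{-r},\qquad
\Phi(z)=K^-(z)W(z)K^+(z)=\sum_n\Phi_nz^{-n}.
\]

\begin{prp}\label{reduced}
If $[k+1]\ne0$, then on every module we have $[K_0^+,T_n]=0$ and
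\begin{align}
&[H_m,T_n]=-(q^m-q^{-m})\frac{[(k+2)m]}{m}T_{m+n},\label{HT}\\
&[G^\pm_r,T_n]=\pm\kappa\frac{[k+2]}{[k+1]}d^{\pm(2r-n)}P^\pm_{r+n}.\label{GT}
\end{align}
If $[k+2][2k+2]\ne0$, then also
\begin{equation}\label{TT}
[T_m,T_n]=\kappa^2\frac{[k+2]^2}{[k+1]}[(m-n)(k+1)]\,\Phi_{m+n}.
\end{equation}
These are the remaining defining relations of \cite{AHKS}.
\end{prp}

\begin{proof}
Let $B_{r,s}=\{G^+_r,G^-_s\}$. It commutes with $K_0^+$, and
\begin{align*}
[H_m,B_{r,s}]&=\tfrac{[(k+2)m]}{m}\bigl(t^{-m}B_{r+m,s}-t^mB_{r,s+m}\bigr),\\
[H_m,K_n]&=\tfrac{[(k+2)m]}{m}(c^m-c^{-m})K_{m+n}.
\end{align*}
Insert \eqref{T} in the first line. The scalar terms cancel, and so do the terms with $K_n$,
because $d^2/t=c$. What remains is \eqref{HT}.

By \eqref{R2}, both $G^\pm(z)K(w)$ and $K(w)G^\pm(z)$ are expansions of
\begin{equation}\label{GK}
\frac{t^{\mp1}z-t^{\pm1}w}{z-w}\,K^-(w)G^\pm(z)K^+(w).
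\end{equation}
Hence $[G^\pm_r,K_n]=\mp\kappa[k+2]P^\pm_{r+n}$. By \eqref{R3},
\begin{equation}\label{Jacobi}
[G^+_r,B_{r,s}]=[G^-_s,B_{r,s}]=0 .
\end{equation}
Inserting \eqref{T} here gives \eqref{GT}. The relation \eqref{TT} is proved in Appendix \ref{app:TT}.
\end{proof}

\begin{rmk}\label{inv}
The relations are invariant under the involution $q\to q^{-1}$, $G^\pm\to G^\mp$, $J\to-J$ of \cite{AHKS},
which fixes $K^\pm(z)$, $T(z)$ and $W(z)$. It preserves the highest weight $(u,y)$,
since \eqref{R4} gives $G^-_{1/2}G^+_{-1/2}v=d^{-1}g_{1/2}v$.
\end{rmk}

\begin{rmk}\label{Ramond}
The operators $t^{-1}G^+_{n+1/2}$, $G^-_{n-1/2}$, $q^{k/2}K^\pm(z)$ and $q^{-1}T(z)$ satisfy
the relations of the Ramond sector. This substitution is invertible, and it matches the highest weight
conventions of \cite[\S3]{AHKS}. So the Ramond characters are obtained from Theorem \ref{main2} by
$x\to p^{1/2}x$.
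\end{rmk}

Now let $k$ be arbitrary. For a word $w$ in the generators and a highest weight module,
let $\langle w\rangle$ be the coefficient of $v$ in $wv$.

\begin{lem}\label{unique}
The numbers $\langle w\rangle$ depend only on $u$ and $y+y^{-1}$.
Hence all modules of highest weight $(u,y)$ have the same irreducible quotient $L(u,y)$.
The dimension of $L(u,y)_{n,j}$ is the rank of the matrix $(\langle ww'\rangle)$,
where $w$ runs over all words and $w'$ over those of bidegree $(n,j)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the difference of the functionals of two such modules.
Assume that $\Delta$ vanishes on words with fewer than $i$ letters $G$, and consider words with $i$ such letters.
Moving the $H_m$ and $K_0^+$ to the ends, we may suppose that there are no other letters.
Inside a given word, $K_n$ may be replaced by a finite sum, for degree reasons.
So \eqref{R4} shows that, inside $\Delta$, the element $d^{s-r}B_{r,s}$ depends only on $r+s$.
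By \eqref{Jacobi} it then commutes, inside $\Delta$, with every $G$.
Move it to the left if $r+s<0$ and to the right if $r+s\ge0$.
There it gives $0$ or the scalar $g_{-1/2}$.
Thus $\Delta$ kills every product containing an anticommutator, and all the $G$'s anticommute inside $\Delta$.
Moving one of them to the appropriate end gives $\Delta=0$.

The other assertions follow, because $\{v'\mid wv'\text{ has no component along }v\text{ for all }w\}$
is the largest proper submodule.
\end{proof}

Existence of $L(u,y)$ will follow from Section \ref{sec:reduction}, and also from Proposition \ref{Fock}.

\section{From $\Uq$ to $\Svir$ and back}\label{sec:KS}

In terms of $\Gamma^\pm(z)$, the first relation in \eqref{R2} and the relation \eqref{R4} read
\begin{align}
&[H_m,\Gamma^\pm(z)]=\pm\frac{[(k+2)m]}{m}z^m\Gamma^\pm(z),\label{G2}\\
&(qz-q^{-1}w)\{\Gamma^+(z),\Gamma^-(w)\}
=\kappa^{-1}(zw)^{1/2}\bigl(\delta(c^2w/z)K(cw)-\delta(w/z)\bigr).\label{G4}
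\end{align}

\begin{dfn}
An extended module is an $\Svir$-module with operators $\beta_m$ $(m>0)$ of charge $0$,
which commute with each other and with $K_0^+$, and satisfy, for $m,n>0$,
\begin{equation}\label{ext}
H_{-m}=[(k+2)m]\beta_m,\quad [H_m,\beta_n]=\frac{[km]}{m}\delta_{m,n},\quad
[\beta_m,\Gamma^\pm(z)]=\pm\frac{z^{-m}}{m}\Gamma^\pm(z).
\end{equation}
\end{dfn}

\begin{prp}\label{extended}
For every $k$, the formulas \eqref{dictionary} give an isomorphism between the category of $U$-modules
and the category of extended modules.
\end{prp}

\begin{proof}
The $D^\pm(z)$ are invertible power series in $z$. So \eqref{dictionary} can be solved for
$\sK$, $\alpha_m$ and $X^\pm(z)$, and smoothness is preserved in both directions.
We compare the relations.

The relations among $\sK$ and $\alpha_m$ are clearly equivalent to those among $K_0^+$, $H_m$ and $\beta_m$.
The relations between $\sK$ and $X^\pm$ are equivalent to those between $K_0^+$ and $\Gamma^\pm$.
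The last relation in \eqref{ext} is equivalent to \eqref{U2} for $m<0$, and it implies \eqref{G2} for $m<0$.
Assume all these. Then, for signs $\epsilon,\epsilon'$ and $m>0$,
\[
X^\epsilon(z)D^{\epsilon'}(w)=(1-q^{2\epsilon'}w/z)^{\epsilon\epsilon'}D^{\epsilon'}(w)X^\epsilon(z),\qquad
[\alpha_m,D^\pm(z)]=\pm\frac{[km]}{m}q^{\pm2m}z^mD^\pm(z).
\]
Since $[(k+2)m]=q^{\pm2m}[km]+c^{\mp m}[2m]$, the second formula shows that \eqref{U2} and \eqref{G2}
are equivalent for $m>0$. The first formula gives
\begin{multline*}
\Gamma^\pm(z)\Gamma^\pm(w)\\
=q^{\pm1}(zw)^{1/2}D^\pm(z)D^\pm(w)\,(z-q^{\pm2}w)X^\pm(z)X^\pm(w)\,(q^2zw)^{\pm J}\sK^{1\mp1},
\end{multline*}
so \eqref{U3} is equivalent to \eqref{R3}.

In the same way, moving $D^\pm$ to the left and the zero modes to the right produces the factor
$(qz-q^{-1}w)^{-1}$ in $\Gamma^+(z)\Gamma^-(w)$, and the factor $(q^{-1}w-qz)^{-1}$ in $\Gamma^-(w)\Gamma^+(z)$.
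Hence
\[
(qz-q^{-1}w)\{\Gamma^+(z),\Gamma^-(w)\}
=(zw)^{1/2}D^+(z)D^-(w)\,[X^+(z),X^-(w)]\,(z/w)^J\sK .
\]
On a fixed vector, every coefficient on the right is a finite sum. From \eqref{dictionary} we have
\[
D^+(w)D^-(w)\,\psi_-(w)\,\sK=1,\qquad
D^+(c^2w)D^-(w)\,\psi_+(cw)\,c^{2J}\sK=K(cw).
\]
Therefore \eqref{U4} is equivalent to \eqref{G4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is contained in Proposition \ref{extended}. If $N=\infty$, every $\Svir$-module has exactly one
extension, namely $\beta_m=H_{-m}/[(k+2)m]$. This proves (2).

Let $N<\infty$, and let $m$ run over the positive multiples of $N$.
Then $[(k+2)m]=0$, while $[km]\ne0$ because $c^{2m}=q^{-4m}$.
So $V^0$ is an $\Svir$-submodule on which $H_{\pm m}=0$.
Under the finiteness assumption, the algebraic Stone--von Neumann theorem gives
$V=\C[\beta_N,\beta_{2N},\dots]\otimes V^0$. The relations \eqref{ext} force
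\begin{equation}\label{induce}
H_m=\frac{[km]}{m}\frac{\partial}{\partial\beta_m}\otimes1,\qquad
\Gamma^\pm(z)=\exp\Bigl(\mp\sum_m\frac{z^{-m}}{m}\frac{\partial}{\partial\beta_m}\Bigr)
\otimes\Gamma^\pm(z)|_{V^0},
\end{equation}
and $K_0^+$ and the other $H_n$ act on the second factor. Hence the functor is fully faithful.

Conversely, let $V^0$ be any $\Svir$-module with $H_{\pm m}=0$, and define operators on the tensor product
by \eqref{induce}. The only relation needing a check is \eqref{G4}. Its left side acquires the factor
$\exp\bigl(\sum_m\frac{w^{-m}-z^{-m}}{m}\frac{\partial}{\partial\beta_m}\bigr)$.
This equals $1$ at $z=w$, and $\exp(\kappa\sum_mH_m(cw)^{-m})$ at $z=c^2w$, as required.
With $\beta_n=H_{-n}/[(k+2)n]$ for $N\nmid n$, we obtain an extended module. This proves (3).
\end{proof}

\section{Reduction of the character formula to $\Uq$}\label{sec:reduction}

\subsection{Verma modules of $\Uq$}\label{facts}

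Give $X^\pm_m$ the bidegree $(-m,\pm1)$ and $\alpha_m$ the bidegree $(-m,0)$.
From now on $U$-modules are bigraded, and ``simple'' refers to graded submodules.
Put $e_1=X_0^+$, $f_1=X_0^-$, $e_0=X^-_1\sK^{-1}$ and $f_0=c\sK X^+_{-1}$.
Let $\sM(y)$ be the Verma module generated by a vector of bidegree $(0,0)$ which is killed by $e_0,e_1$
and has $\sK=y/q$. Let $\sL(y)$ be its simple quotient. We use three known facts.
\begin{enumerate}
\item The $e_i,f_i$, with $\sK_1=\sK$ and $\sK_0=c\sK^{-1}$, are Drinfeld--Jimbo generators of $U$ \cite{Be1}.
\item $U$ has a triangular decomposition. The subalgebras $U^+$ and $U^-$, generated by the $e_i$ and
by the $f_i$, have no zero divisors. The character of $U^-$ is \cite{Da1}, \cite{Be2}
\[
\Pi=\prod_{n\ge1}\frac1{(1-p^n)(1-xp^n)(1-x^{-1}p^{n-1})}=\sum_{n,j}P(n,j)p^nx^j .
\]
\item Consider the contravariant form on $\sM(y)\cong U^-$, for the anti-involution $e_i\leftrightarrow f_i$.
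Up to a unit of $\C[y^{\pm1},t^{\pm1}]$, its determinant in bidegree $(n,j)$ is \cite[\S4.1]{Jo}, \cite{Da2}
\begin{equation}\label{Shapovalov}
\prod_{r(2s+1)>0}(y^2-q^{2r}t^{-2s})^{P(n-rs,\,j+r)}\prod_{r,s\ge1}(t^{2s}-1)^{P(n-rs,\,j)}.
\end{equation}
\end{enumerate}
These results are usually stated over $\C(q)$. The root vectors require inverting only $q$ and $q$-integers,
and the leading coefficient of the determinant is a product of powers of these.
So the results hold whenever $q$ is not a root of unity.

\begin{prp}\label{Uchar}
If $2\le N\le\infty$, then $\ch\sL(y)=\varphi(p^N)\,\Pi\,\Theta_y$.
\end{prp}

This is proved in Sections \ref{sec:noncritical} and \ref{sec:critical}.
The next two lemmas do not depend on it.

\subsection{Relaxed highest weight modules}

The \emph{top} of a $U$-module supported in $n\ge0$ is its part $n=0$. It is a module over
$U_q(\mathfrak{sl}_2)=\langle e_1,f_1,\sK^{\pm1}\rangle$, whose Casimir element is
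$\Omega=\kappa^2e_1f_1+q^{-1}\sK+q\sK^{-1}$. On the top of $\sL(y)$ we have $\Omega=y+y^{-1}$. Note that
\begin{equation}\label{ef}
u\,e_1f_1=g_{j-1/2}\quad\text{on a vector with }\sK=uq^{2j}\text{ and }\Omega=y+y^{-1}.
\end{equation}

\begin{lem}\label{transport}
Let $\sL$ be a simple $U$-module with finite-dimensional components, supported in $n\ge0$.
Suppose that $\sL_{0,0}=\C v$, $\sK v=uv$ and $\Omega v=(y+y^{-1})v$. Then
\[
\ch L(u,y)=\varphi(p^N)\sum_{n,j}\dim\sL_{n,j}\,p^{n+j^2/2}x^j .
\]
\end{lem}

\begin{proof}
By \eqref{dictionary}, $G^\pm_r$ maps $\sL_{n,j}$ to $\sL_{n-r-1/2\mp j,\,j\pm1}$.
So it lowers $n+j^2/2$ by $r$, and $v$ spans the part of degree $0$ for this new grading.
Moreover $G^+_{1/2}G^-_{-1/2}v=tq^{-1}u\,e_1f_1v=d\,g_{-1/2}v$.
By Theorem \ref{main1}, the module $\sL$ (if $N=\infty$) or $\sL^0$ (if $N<\infty$) is simple over $\Svir$,
hence is $L(u,y)$. In the second case $\sL=\C[\beta_N,\beta_{2N},\dots]\otimes\sL^0$,
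which accounts for the factor $\varphi(p^N)$.
\end{proof}

\begin{lem}\label{localization}
Let $y^2\notin q^{2\Z_{>0}}$. Then the limiting string function
\[
\str_y(p)=\sum_{n\ge0}p^n\lim_{j\to-\infty}\dim\sL(y)_{n,j}
\]
exists and has constant term $1$. If no $g_\ell$ vanishes, then
\[
\ch L(u,y)=\varphi(p^N)\,\str_y(p)\sum_{j\in\Z}x^jp^{j^2/2}.
\]
\end{lem}

\begin{proof}
Let $\mathsf l$ and $\mathsf r$ denote left and right multiplication by $f=f_1$.
By the defining relations, including the Serre relation for $f_0$, every Drinfeld--Jimbo generator $g$
is killed by
$(\mathsf l-q^2\mathsf r)(\mathsf l-\mathsf r)(\mathsf l-q^{-2}\mathsf r)$.
Hence $f^{n+2}g\in Uf^n$ and $gf^{n+2}\in f^nU$, so the powers of $f$ form an Ore set.
In particular, the vectors killed by a power of $f$ form a submodule of any module. The same holds for $e_1$.

Let $U_f$ be the localization. Conjugation by $f$ is diagonalizable on $U_f$, with eigenvalues $q^{2i}$, $i\in\Z$.
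Multiplying the $i$-th eigenspace by $\zeta^i$ defines an automorphism for any $\zeta\in\C^\times$.
It preserves bidegrees, fixes $\Omega$, and sends $\sK$ to $\zeta\sK$.

Since $y^2\notin q^{2\Z_{>0}}$, the top of $\sL(y)$ is an irreducible Verma module of $U_q(\mathfrak{sl}_2)$.
So $f$ is injective on $\sL(y)$. Thus $\dim\sL(y)_{n,j}$ increases as $j\to-\infty$.
It is bounded by the coefficient of $p^n$ in $\varphi(p)^{-3}$, so the limit exists.
The localization $\sL(y)_f$ is a simple $U_f$-module of character $\str_y(p)\sum_jx^j$.
Twist it by the automorphism with $\zeta=qu/y$, and call the result $\mathsf N$.
The top of $\mathsf N$ has $\sK=uq^{2J}$ and $\Omega=y+y^{-1}$.
By \eqref{ef}, $e_1$ and $f$ are bijective on it.

Let $\mathsf N'$ be the $U$-submodule generated by the top.
Let $\sL$ be its quotient by the largest submodule with zero top. This quotient is simple,
so $e_1$ and $f$ are injective on it. Its components are finite-dimensional, so $f$ is bijective on it.
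Localization is exact, so $\mathsf N=\mathsf N'_f$ maps onto $\sL_f=\sL$.
As $\mathsf N$ is simple over $U_f$, we get $\mathsf N\cong\sL$. Now apply Lemma \ref{transport}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

First let $N\ge2$. Each coefficient of $p^n$ in $(1-x^{-1})\Pi\,\Theta_y$ is a Laurent polynomial in $x$.
So Proposition \ref{Uchar} gives $\str_y=\varphi(p^N)\Theta_y(p,1)/\varphi(p)^3$,
and (1) follows from Lemma \ref{localization}.

For (2), the involution of Remark \ref{inv} exchanges $g_\ell$ and $g_{-\ell}$, and $\Lambda$ is unchanged when
$q,t,y$ are all inverted. So we may take $\epsilon=1$.
Shift the charge of $\sL(y)$ so that its highest vector has charge $\ell-\frac12$. Then $\sK=uq^{2J}$.
By \eqref{ef} and the minimality of $\ell$, the power $f_1^{\ell-1/2}$ does not kill this vector.
So Lemma \ref{transport} applies. It remains to see that, for every $\ell\in\Z+\frac12$,
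the substitution $p^nx^j\mapsto p^{n+j^2/2}x^j$ sends $x^{\ell-1/2}\Pi$ to $\chNS/(1+xp^\ell)$.
The partial fraction expansion of the reciprocal of a theta function gives
\[
\varphi(p)^3\,\Pi=\sum_{m\in\Z}\frac{(-1)^mp^{m(m+1)/2}}{1-x^{-1}p^m}
=\sum_{j\in\Z}\sum_{m\ge0}(-1)^mp^{m(m+1)/2-mj}x^j .
\]
So the image of $x^{\ell-1/2}\Pi$ is
$\varphi(p)^{-3}\sum_j\sum_{m\ge0}(-1)^mp^{(j-m)^2/2+m\ell}x^j$.
After multiplication by $1+xp^\ell$, the sum over $m$ telescopes and leaves $\chNS$.

Now let $N=1$. Then $[k+2]=0$ and $[k+1]=-t$.
By \eqref{R1}, \eqref{R2} and Proposition \ref{reduced}, all $H_m$ and $T_m$ are central.
So they vanish on $L(u,y)$ for $m\ne0$, and \eqref{T} becomes
\[
\{G^+_{-\ell},G^-_{\ell'}\}=\delta_{\ell,\ell'}\,d^{-2\ell}g_\ell .
\]
Hence $L(u,y)$ is the exterior algebra on the $G^{\sgn\ell}_{-|\ell|}$ with $g_\ell\ne0$, and
\[
\ch L(u,y)=\varphi(p)^2\chNS\cdot\prod_{g_\ell=0}(1+x^{\sgn\ell}p^{|\ell|})^{-1}.
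\]
Here $\Theta_y=1$ unless $y^2=q^{2r}$ with $r\ne0$.
In that case $(r_1,s_1)$ is $(r,0)$ for $r>0$, and $(r,-1)$ for $r<0$.
In part (1) only $r<0$ can occur, and then $\Theta_y(p,1)=1$, as required.
In part (2), with $\epsilon=1$, there is a second zero exactly when $y^2=q^{2r}$ with $r\ne0$.
It is $\ell-r$, and it is negative when $r>0$, by the minimality of $\ell$.
The claim then follows from
\[
\frac1{1-p^{|r|}}\Bigl(\frac1{1+xp^\ell}-\frac{p^{rs_1}}{1+xp^{\ell-r}}\Bigr)
=\frac1{(1+xp^\ell)\bigl(1+(xp^{\ell-r})^{-\sgn r}\bigr)}.
\]
This proves Theorem \ref{main2}, given Proposition \ref{Uchar}. \qed

\section{The Jantzen filtration and the non-critical levels}\label{sec:noncritical}

\subsection{The sum formula}

Fix $y$, with $k$ arbitrary for the moment. For $\mu=(n,j)\in\Z^2$, let $\sM_\mu$ and $\sL_\mu$ be
$\sM(yq^{2j})$ and $\sL(yq^{2j})$, with the highest vector placed in bidegree $\mu$.
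The \emph{height} of $\mu$ is $2n-j$; both $f_i$ have height $1$.
Composition multiplicities $[\,\cdot:\sL_\mu]$ are defined as in category $\mathcal O$,
and are determined by characters. For $(r,s)\in\Lambda$ define the involution
\[
\sigma_{r,s}(n,j)=(n+(r+2j)s,\,-r-j).
\]
It changes the height by $(r+2j)(2s+1)$.
Let $R(\mu)$ be the set of those $\sigma_{r,s}\mu$ whose height is greater than that of $\mu$.

Deform $(y,t)$ to $(ye^{\varepsilon},te^{\vartheta\varepsilon})$, with $\vartheta$ irrational.
This defines the Jantzen filtration $\sM_\mu=\sM^0_\mu\supset\sM^1_\mu\supset\cdots$.
Here $\sM^1_\mu$ is the maximal submodule, and each layer $\sM^i_\mu/\sM^{i+1}_\mu$ carries a nondegenerate
contravariant form. Each vanishing factor of \eqref{Shapovalov} has a simple zero in $\varepsilon$. So
\begin{equation}\label{sum}
\sum_{i\ge1}\ch\sM^i_\mu=\sum_{\nu\in R(\mu)}\ch\sM_\nu+\sum_{r,s\ge1}p^{rsN}\ch\sM_\mu .
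\end{equation}
In the rest of this section $N=\infty$, and the last sum is absent.

\begin{lem}\label{curves}
One can choose, for each $\nu\in R(\mu)$, a singular vector $w_\nu\in\sM_\mu$ of bidegree $\nu$
with the following properties. It generates a copy of $\sM_\nu$.
For $\nu'\ne\nu''$, the submodules $Uw_{\nu'}$ and $Uw_{\nu''}$ are orthogonal for the form of the layer
$\sM^1_\mu/\sM^2_\mu$, and their intersection lies in $\sM^2_\mu$.
\end{lem}

\begin{proof}
Let $\nu=\sigma_{r,s}\mu$, and move the parameters along the curve $C_\nu\colon t'\mapsto(y(t/t')^s,t')$.
For $t'$ outside a countable set, the right side of \eqref{sum} is the single term $\ch\sM_\nu$.
So there is a singular vector of bidegree $\nu$ for these $t'$, and hence also over $\C(t')$.
Choose one whose coordinates in $U^-$ are coprime polynomials, and let $w_\nu\neq0$ be its value at $t'=t$.
It generates a Verma module, because $U^-$ has no zero divisors.

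Let $\mathsf G$ be the Gram matrix in some bidegree, as a function of the two parameters.
For $v,v'\in\sM^1_\mu=\ker\mathsf G(y,t)$, the number $v'^{\,\top}(\partial_\xi\mathsf G)v$ is
symmetric in $v,v'$ and linear in the tangent vector $\xi$.
For the direction of the Jantzen deformation it is the form of the first layer, whose radical is $\sM^2_\mu$.
If $v\in Uw_\nu$, then $v$ extends along $C_\nu$ to a section of $\ker\mathsf G$.
Differentiating, we see that $v'^{\,\top}(\partial_\xi\mathsf G)v=0$ when $\xi$ is tangent to $C_\nu$.
Distinct points of $\Lambda$ have distinct $s$, so the tangents of $C_{\nu'}$ and $C_{\nu''}$ span the plane.
Both assertions follow.
\end{proof}

\subsection{The orbit of the highest weight}

Let $O$ be the orbit of $(0,0)$ under the group generated by the $\sigma_{r,s}$.
By \eqref{sum} and induction on the height, all composition factors of $\sM_\mu$, $\mu\in O$,
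are of the form $\sL_\nu$ with $\nu\in O$.

\begin{lem}\label{orbit}
There is a function $\varrho\colon O\to\Z$, with values forming an interval, of one of two types.
\begin{enumerate}
\item[(a)] If $|\Lambda|\le1$ or $\Lambda$ contains a point with $r=0$, then $\varrho$ is injective, and
$\nu\in R(\mu)$ exactly when $\varrho(\nu)>\varrho(\mu)$.
\item[(b)] Otherwise, $\varrho$ takes each non-extreme value twice, and
$\nu\in R(\mu)$ exactly when $\varrho(\nu)-\varrho(\mu)$ is positive and odd.
\end{enumerate}
\end{lem}

\begin{proof}
The case $|\Lambda|\le1$ is clear. Otherwise $\Lambda=(r_0,s_0)+\Z(a,b)$ with $0\le s_0<b$ and $a\ne0$,
since neither $q$ nor $t$ is a root of unity. Each $\sigma_{r,s}$ preserves the parabola
\begin{equation}\label{parabola}
an=bj^2+(br_0-as_0)j .
\end{equation}
So a point of $O$ is determined by $\xi=(r_0+2j)/a$.
The involution attached to $(r_0+ia,s_0+ib)$ sends $\xi$ to $\xi'=-\xi-2i$.
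It raises the height exactly when $a(\xi+i)(2i+1)>0$. We have
\[
(\xi'-\tfrac12)^2-(\xi-\tfrac12)^2=2(\xi+i)(2i+1).
\]
If $a\mid r_0$, then $\xi$ runs over the integers of one parity, and any two are exchanged by an involution.
Take $\varrho=\sgn(a)(|\xi-\frac12|-\frac12)$.
If $a\nmid r_0$, there is one $\xi$ between any two consecutive integers.
Two of them are exchanged exactly when their integer parts have opposite parity.
Take $\varrho=\sgn(a)\,\bigl|\lfloor\xi\rfloor\bigr|$.
\end{proof}

\begin{prp}\label{multone}
Let $\mu\ne\nu$ lie in $O$, and put $m=\varrho(\nu)-\varrho(\mu)$. If $m\le0$, then $[\sM_\mu:\sL_\nu]=0$.
If $m>0$, then $[\sM_\mu:\sL_\nu]=1$, and $\sL_\nu$ occurs in the $m$-th Jantzen layer.
\end{prp}

\begin{proof}
The first assertion follows from \eqref{sum} by induction on the height.
For the second we use induction on $m$, and write $\sM^i=\sM^i_\mu$.
In both cases of Lemma \ref{orbit}, \eqref{sum} and the induction hypothesis give
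\begin{equation}\label{count}
\sum_{i\ge1}[\sM^i:\sL_\nu]=m .
\end{equation}
So it suffices to show that $\sL_\nu$ occurs in $\sM^m$. This is clear for $m=1$.
Suppose that it fails for some $m\ge2$.

Choose $\nu'$ with $\varrho(\nu')=\varrho(\nu)-1$. Composing the embeddings of Lemma \ref{curves}, we obtain
a submodule $\sM'\cong\sM_{\nu'}$ of $\sM_\mu$, and a singular vector $w\in\sM'$ of bidegree $\nu$.
By induction $\sL_{\nu'}$ occurs only in the layer $m-1$, so $\sM'\subset\sM^{m-1}$.
By our supposition $w\notin\sM^m$.

Let $Q\subset\sM^{m-1}$ be the orthogonal of $Uw$ for the form of the layer $m-1$.
Then $\sM^{m-1}/Q$ is dual to the image of $Uw$ in this layer, so it contains $\sL_\nu$.
Also $\sM'\subset Q$, since a singular vector below the highest vector of $\sM'$ is orthogonal to $\sM'$
for any contravariant form. Thus $[Q:\sL_\nu]\ge1$, and \eqref{count} gives
\[
m\ge(m-1)\bigl(1+[Q:\sL_\nu]\bigr).
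\]
This forces $m=2$ and $[Q:\sL_\nu]=1$.

Now $\sM'=Uw_{\nu'}$. Let $\nu''=\nu$ in case (a). In case (b), let $\nu''$ be the other point with
$\varrho(\nu'')=\varrho(\nu')$. Then $\sM''=Uw_{\nu''}$ contains $\sL_\nu$.
By Lemma \ref{curves}, $\sM''\subset Q$, and $\sM'\cap\sM''\subset\sM^2$ does not contain $\sL_\nu$.
Hence $[Q:\sL_\nu]\ge[\sM'+\sM'':\sL_\nu]=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Uchar} for $N=\infty$]
If $\Lambda_+$ is empty, then $\sM(y)$ is simple by \eqref{sum}.
Otherwise we invert the multiplicities of Proposition \ref{multone}.
In case (a) we get $\ch\sL_0=\ch\sM_0-\ch\sM_\nu$, where $\nu=(r_1s_1,-r_1)$ is the point of $R(0)$ of least height.
In case (b), since $1+2\sum_{0<i<m}(-1)^i+(-1)^m=0$ for $m>0$, we get
\[
\ch\sL_0=\ch\sM_0+\sum_{\varrho(\nu)>\varrho(0)}(-1)^{\varrho(\nu)-\varrho(0)}\ch\sM_\nu .
\]
The odd terms are $\nu=(rs,-r)$ with $(r,s)\in\Lambda_+$.
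The even terms have $j=ai$, where $\sgn(a)(|i_0+2i|-|i_0|)>0$, that is, $ai(i+i_0)>0$.
Their $n$ is given by \eqref{parabola}. This is Definition \ref{numerator}.
\end{proof}

\section{A free field representation and the critical levels}\label{sec:critical}

\subsection{Free fermions and two bosons}

Let $\chi^\pm(z)=\sum_{r\in\Z+1/2}\chi^\pm_rz^{-r}$ be charged free fermions,
$\{\chi^+_r,\chi^-_s\}=\delta_{r+s,0}$. Their current has modes $I_m$, with
$[I_m,I_n]=m\delta_{m+n,0}$ and $[I_m,\chi^\pm(z)]=\pm z^m\chi^\pm(z)$.
By the boson--fermion correspondence, $\chi^+(z)\chi^-(w)$ and $-\chi^-(w)\chi^+(z)$ are the expansions of
\[
\frac{(zw)^{1/2}}{z-w}\sV(z,w),\qquad
\sV(z,w)=(z/w)^J\no{\exp\Bigl(\sum_{m\ne0}\frac{w^{-m}-z^{-m}}{m}I_m\Bigr)}.
\]
Take oscillators $A_m,B_m$ $(m\ne0)$ with $[A_m,A_n]=[B_m,B_n]=0$ and
\[
[A_m,B_n]=\frac{(1-q^{-2m})(1-t^{2m})}{m}\delta_{m+n,0}.
\]
Put $\sA(z)=uy\,\no{\exp(\sum A_mz^{-m})}$ and $\sB(z)=uy^{-1}\no{\exp(\sum B_mz^{-m})}$.
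Then $\sA(z)\sB(w)$ and $\sB(w)\sA(z)$ are the expansions of $S(w/z)\no{\sA(z)\sB(w)}$, where
\begin{equation}\label{S}
S(z)=\frac{(1-q^{-2}z)(1-t^2z)}{(1-z)(1-d^2z)}.
\end{equation}

\begin{prp}\label{Fock}
For every $k$, the Fock space of $\chi^\pm$, $A_m$ and $B_m$ is an $\Svir$-module, with
\begin{gather*}
\Gamma^+(z)=\kappa^{-1}\bigl(\chi^+(z)-\sA(qz)\chi^+(q^2z)\bigr),\\
\Gamma^-(z)=-\kappa^{-1}\bigl(\chi^-(z)-\sB(q^{-1}z)\chi^-(q^{-2}z)\bigr),\\
\kappa H_m=d^{-m}A_m+d^mB_m+\frac{t^m-t^{-m}}{m}I_m,\qquad K_0^\pm=ut^J .
\end{gather*}
The vacuum generates a module of highest weight $(u,y)$. If $[k+1]\ne0$, then
\begin{equation}\label{TFock}
T(z)=\sA(z)+\sB(z)-\frac{[k+2]}{[k+1]}\no{\sA(z)\sB(z)}\,\sV(qz,q^{-1}z).
\end{equation}
\end{prp}

\begin{proof}
The relation \eqref{R3} is clear. The relation \eqref{R1} reduces to
$t^m-t^{-m}-(d^m+d^{-m})(q^m-q^{-m})=c^m-c^{-m}$.
The commutator with $H_m$ multiplies both $\sA(z)$ and $\sB(z)$ by $-(q^m-q^{-m})[(k+2)m]z^m/m$,
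and this gives \eqref{G2}.
Finally, $\Gamma^+(z)\Gamma^-(w)$ and $-\Gamma^-(w)\Gamma^+(z)$ are the expansions of
$-\kappa^{-2}(zw)^{1/2}$ times
\begin{multline*}
\frac{\sV(z,w)}{z-w}
-\frac{\sA(qz)\sV(q^2z,w)+\sB(q^{-1}w)\sV(z,q^{-2}w)}{qz-q^{-1}w}\\
+\frac{q^{-1}(z-d^2w)}{(qz-q^{-1}w)(z-c^2w)}\no{\sA(qz)\sB(q^{-1}w)}\,\sV(q^2z,q^{-2}w).
\end{multline*}
After multiplication by $qz-q^{-1}w$, only the first and the last term have poles. Their residues give \eqref{G4},
because $K(z)=\no{\sA(dz)\sB(d^{-1}z)}\,\sV(tz,t^{-1}z)$.
The residue at $z=q^{-2}w$ gives \eqref{TFock}.
The vacuum expectation value of $\Gamma^+(z)\Gamma^-(w)$ begins with $q^{-1}g_{-1/2}(w/z)^{1/2}$,
which identifies the highest weight.
\end{proof}

\subsection{Degeneration to the deformed Virasoro algebra}

From now on $2\le N<\infty$, so $d$ is not a root of unity. Put
\[
\eta_m=d^{-m}A_m+d^mB_m,\qquad\lambda_m=\frac{A_m-B_m}{d^m+d^{-m}},\qquad
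\gamma_m=\frac{(q^m-q^{-m})(t^m-t^{-m})}{m(d^m+d^{-m})}.
\]
The $\eta_m$ commute with the $\lambda_n$, and $[\lambda_m,\lambda_{-m}]=\gamma_m$,
$[\eta_m,\eta_{-m}]=-(d^m+d^{-m})^2\gamma_m$. Note that $\gamma_m=0$ exactly when $N\mid m$. We have
\begin{gather}
u^{-1}\bigl(\sA(z)+\sB(z)\bigr)
=\no{\exp\Bigl(\sum_{m\ne0}\frac{\eta_mz^{-m}}{d^m+d^{-m}}\Bigr)}\ \sT^y(z),\label{factor}\\
\sT^y(z)=y\sY_+(z)+y^{-1}\sY_-(z),\qquad
\sY_\pm(z)=\no{\exp\Bigl(\pm\sum_{m\ne0}d^{\pm m}\lambda_mz^{-m}\Bigr)}.\label{Vir}
\end{gather}
The current $\sT^y(z)$ is the free field form of the deformed Virasoro current with parameters $(q^2,t^2)$
\cite{SKAO}, \cite[Theorem 2.3]{BP}.
Let $\rk_y(p)$ be the generating function of the ranks of its Kac matrices at the highest weight $y+y^{-1}$.
Inequalities between series are meant coefficientwise.

\begin{lem}\label{bounds}
If $y^2\notin q^{2\Z_{>0}}$, then
$\rk_y(p)/\varphi(p)^2\le\str_y(p)\le\varphi(p^N)/\varphi(p)^3$.
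\end{lem}

\begin{proof}
By Lemma \ref{localization}, the charge zero part of $\ch L(u,y)$ is $\varphi(p^N)\str_y(p)$
for all $u$ outside a countable set.
For $N\mid m$, the operators $A_m$ and $B_m$ are central in Proposition \ref{Fock}, and may be set to zero.
The resulting module has $L(u,y)$ as a subquotient. So $\varphi(p^N)\str_y\le\varphi(p^N)^2/\varphi(p)^3$.

For the lower bound, note that $G^\pm_r$, $H_m$ and $u^{-1}T_n$ act on the Fock space polynomially in $u$.
Consider the matrix of vacuum expectation values $\langle ww'\rangle$ of words in these operators.
By Lemma \ref{unique}, its ranks for $u\ne0$ give $\ch L(u,y)$.
Outside a countable set of $u$ they are at least the ranks at $u=0$.

At $u=0$ we have $\Gamma^\pm=\pm\kappa^{-1}\chi^\pm$, and $u^{-1}T(z)$ becomes \eqref{factor}.
So the span of the vectors $w'|0\rangle$ is stable under the $\chi^\pm_r$.
It is then stable under the $I_m$, hence under the $\eta_m$, and hence under the modes of $\sT^y(z)$.
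The same holds for the covectors $\langle0|w$.
The families $\chi^\pm$, $\eta$ and $\sT^y$ act on three different tensor factors. Therefore
\[
\varphi(p^N)\str_y\ \ge\ \frac1{\varphi(p)}\cdot\frac{\varphi(p^N)}{\varphi(p)}\cdot\rk_y .
\]
Finally, multiply both inequalities by $1/\varphi(p^N)$, which has nonnegative coefficients.
\end{proof}

The following estimate is proved in Appendix \ref{app:rank}.

\begin{lem}\label{rank}
If $\Lambda_+$ is empty, then $\rk_y=\varphi(p^N)/\varphi(p)$.
If $y^{\pm2}=q^{2r}t^{-2s}$ for one of the signs, with $r>0$ and $0<s<N$, then
\[
\rk_y\ \ge\ \frac{\varphi(p^N)}{\varphi(p)}\cdot\frac{1-p^{rs}}{1-p^{rN}} .
\]
\end{lem}

\subsection{Proof of Proposition \ref{Uchar} for $2\le N<\infty$}

Suppose first that $\Lambda_+$ is empty. By \eqref{sum}, the composition factors of $\sM(y)$ are shifts of
$\sL(y)$ in the degree $n$. So $\Pi/\ch\sL(y)$ is a series in $p$ alone.
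Lemmas \ref{bounds} and \ref{rank} give $\str_y=\varphi(p^N)/\varphi(p)^3$, while the limiting string function of
$\Pi$ is $1/\varphi(p)^3$. Hence $\ch\sL(y)=\varphi(p^N)\Pi$.

Now let $\Lambda_+$ be nonempty, so that $\Lambda=(r_1,s_1)+\Z(0,N)$.
The diagram automorphism of $U$ replaces $y$ by $t/y$, the point $(r,s)$ by $(-r,-s-1)$, and $x$ by $(xp)^{-1}$.
It fixes $\Pi$ and respects the claimed formula. As $N\ge2$, we may therefore assume that $N\nmid s_1$.
Put $r=|r_1|$ and $s=|s_1|$. By minimality $0<s<N$.
Put also $\nu=(rs,-r_1)$ and $y_1=yq^{-2r_1}$. Then
\begin{equation}\label{pair}
y^2=(q^{2r}t^{-2s})^{\sgn r_1},\qquad y_1^2=(q^{2r}t^{-2(N-s)})^{-\sgn r_1},
\end{equation}
and neither number lies in $q^{2\Z}$.
By \eqref{sum}, every composition factor of $\sM(y)$ is $\sL_{(iN,0)}$ or $\sL_{\nu+(iN,0)}$ with $i\ge0$.
Moreover $\sL_\nu$ does occur.

Consider the Verma module over $\C[y^{\pm1}]$, and divide it by the radical of the contravariant form.
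The components of the quotient are torsion-free, hence free.
By the first paragraph, their ranks are given by $\varphi(p^N)\Pi$.
Specializing $y$, we get a quotient $\overline{\sM}$ of $\sM(y)$ with character $\varphi(p^N)\ch\sM(y)$.
No $\sL_{\nu-(iN,0)}$ with $i>0$ occurs in $\sM(y)$. So $[\overline{\sM}:\sL_\nu]=[\sM(y):\sL_\nu]\ge1$.

The limiting string function of $\overline{\sM}$ is $\varphi(p^N)/\varphi(p)^3$.
On the other hand, \eqref{pair} and Lemmas \ref{bounds} and \ref{rank} give
\[
\str_y+p^{rs}\str_{y_1}\ \ge\ \frac{\varphi(p^N)}{\varphi(p)^3}\cdot
\frac{(1-p^{rs})+p^{rs}(1-p^{r(N-s)})}{1-p^{rN}}=\frac{\varphi(p^N)}{\varphi(p)^3}.
\]
Every possible composition factor has a nonzero limiting string function, by Lemma \ref{localization}.
So $\sL_0$ and $\sL_\nu$, once each, exhaust $\overline{\sM}$. The same argument applies to $y_1$. Thus
\begin{align*}
\varphi(p^N)\Pi&=\ch\sL(y)+p^{rs}x^{-r_1}\ch\sL(y_1),\\
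\varphi(p^N)\Pi&=\ch\sL(y_1)+p^{r(N-s)}x^{r_1}\ch\sL(y).
\end{align*}
Solving, we find $\ch\sL(y)=\varphi(p^N)\Pi\,(1-p^{rs}x^{-r_1})/(1-p^{rN})$. \qed

\appendix

\section{Proof of the $T$-$T$ relation}\label{app:TT}

Assume that $[k+2][2k+2]\ne0$, that is, $t^2\ne1$ and $d^4\ne1$. As in \eqref{GK}, the products
$P^+(\zeta)G^-(z)$ and $-G^-(z)P^+(\zeta)$ are the expansions of
\[
\frac{t^{-1}\zeta-tz}{\zeta-z}\,K^-(\zeta)\mathcal R(\zeta,z)K^+(\zeta).
\]
The pole of $\mathcal R$ at $\zeta=t^2z$ is cancelled. There remain three distinct simple poles,
at $\zeta=z$, $d^2z$ and $d^4z$. The first has residue proportional to $\Phi$, and we find
\[
\kappa^2\{P^+(\zeta),G^-_s\}=\zeta^s\bigl([k+2]\Phi(\zeta)+d^{-2s}\Phi'(\zeta)+d^{-4s}\Phi''(\zeta)\bigr),
\]
with currents $\Phi'$, $\Phi''$ which do not depend on $s$.
By \eqref{GT}, $[G^+_r,T(w)]=\kappa\frac{[k+2]}{[k+1]}d^{2r}(dw)^rP^+(dw)$.
Fix $m=r+s$ and let $e=r-s$ vary. Then
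\[
\kappa^2\{G^-_s,[G^+_r,T(w)]\}\equiv\kappa\frac{[k+2]^2}{[k+1]}\,d^{e}\,d^{2m}w^m\Phi(dw),
\]
modulo terms whose dependence on $e$ is $d^{2e}$ or $d^{3e}$. By Remark \ref{inv}, in the same sense
\[
\kappa^2\{G^+_r,[G^-_s,T(w)]\}\equiv-\kappa\frac{[k+2]^2}{[k+1]}\,d^{e}\,d^{-2m}w^m\Phi(d^{-1}w).
\]
By the Jacobi identity and \eqref{T}, the sum of the two left sides is
\[
d^e[T_m,T(w)]+\frac{d^{2e}}{[k+1]}[K_m,T(w)].
\]
Since $d^4\ne1$, the functions $d^e$, $d^{2e}$, $d^{3e}$ of $e\in m+1+2\Z$ are linearly independent.
Comparing the coefficients of $d^ew^{-n}$ gives \eqref{TT}. \qed

\section{The rank estimate for the deformed Virasoro algebra}\label{app:rank}

We prove Lemma \ref{rank}. The use of a product of $N$ currents at a root of unity follows
\cite[\S4]{BP}, where a determinant formula for reduced Verma modules is also given.
We need only the ordinary Kac determinant, conjectured in \cite{SKAO} and proved in \cite[Theorem 3.3]{BP}.
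The Verma module of highest weight $y+y^{-1}$ has a basis of ordered monomials in the modes $\sT_{-m}$.
Up to a nonzero constant and a monomial in $q$ and $t$, its determinant in degree $n$ is
\begin{equation}\label{VirKac}
\prod_{\substack{r,s\ge1\\ rs\le n}}
\Bigl(\gamma_r\bigl((y+y^{-1})^2-(q^rt^{-s}+q^{-r}t^s)^2\bigr)\Bigr)^{P(n-rs)},
\end{equation}
where $P(n)$ is the number of partitions of $n$.

\subsection{The map to the Fock space}

Let $\iota_y$ be the homomorphism from the Verma module to $\mathcal F=\C[\lambda_{-1},\lambda_{-2},\dots]$
defined by \eqref{Vir}. Give $\mathcal F$ the bilinear form for which $\lambda_m$ is adjoint to $-\lambda_{-m}$.
Then $\sT^y_n$ is adjoint to $\sT^{1/y}_{-n}$, so the Kac form is $(\iota_{1/y}\,\cdot\,,\iota_y\,\cdot\,)$.
The form on $\mathcal F$ accounts for the factors $\gamma_r$ in \eqref{VirKac}.
So $\det\iota_y\det\iota_{1/y}$ is the product of the other factors.

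Regard $t$ as a variable for the moment. The determinants lie in the factorial ring obtained from
$\C[y^{\pm1},t^{\pm1}]$ by inverting all $d^m+d^{-m}$.
At $t=1$, the mode $\sT^y_{-m}$ $(m>0)$ is multiplication by $(yq^m-y^{-1}q^{-m})\lambda_{-m}$
plus a polynomial in $\lambda_{-1},\dots,\lambda_{-m+1}$.
So $\iota_y$ is bijective at $t=1$, $y=\pm q^r$, for every $r>0$.
Hence no prime $y\mp q^rt^{-s}$ with $r>0$ divides $\det\iota_y$.
Using also the symmetry $y\leftrightarrow y^{-1}$, we obtain, up to a unit,
\begin{equation}\label{half}
\det\iota_{1/y}=\prod_{rs\le n}(y^2-q^{2r}t^{-2s})^{P(n-rs)}.
\end{equation}

Now let $t^2$ have order $N$. Put $Z=\C[\lambda_{-N},\lambda_{-2N},\dots]$, with augmentation ideal $\mathfrak m$.
The radical of the form on $\mathcal F$ is $\mathfrak m\mathcal F$.
The quotient $\overline{\mathcal F}=\mathcal F/\mathfrak m\mathcal F$ has character $\varphi(p^N)/\varphi(p)$.
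If $\Lambda_+$ is empty, both $\iota_y$ and $\iota_{1/y}$ are bijective by \eqref{half}.
This proves the first assertion.

For the second, by symmetry we may consider a point $y_0$ with $y_0^2=q^{2r}t^{-2s}$.
We work over the local ring of $\C[y]$ at $y_0$. By \eqref{half}, $\iota_y$ is invertible there.
The map $\mathsf R=\iota_{1/y}\iota_y^{-1}$ intertwines $\sT^y$ with $\sT^{1/y}$.
The orders of vanishing of its determinants have the generating function
\begin{equation}\label{order}
\frac1{\varphi(p)}\cdot\frac{p^{rs}}{1-p^{rN}} .
\end{equation}

\subsection{Removing the central oscillators}

Put $f(z)=\exp(-\sum_{m>0}\gamma_mz^m)$. By Wick's theorem, with $S$ as in \eqref{S},
\[
\prod_{i<j}f(z_j/z_i)\;\sT^y(z_1)\cdots\sT^y(z_N)
=\sum_{I\subset\{1,\dots,N\}}y^{2|I|-N}\prod_{i\in I,\,j\notin I}S(z_j/z_i)\;
\no{\prod_{i\in I}\sY_+(z_i)\prod_{j\notin I}\sY_-(z_j)}.
\]
The matrix elements are rational functions, and they are regular at $z_i=t^{-2i}z$.
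If $I$ is nonempty and proper, it contains some $i$ with $i+1\notin I$ modulo $N$.
Its term then vanishes at this point, because $S(t^{-2})=0$.
The two remaining terms give multiplication by
\[
\sum_{m\ge0}\tau^y_mz^{mN}=y^NE(z/d)+y^{-N}E(dz)^{-1},\qquad
E(z)=\exp\Bigl(N\sum_{m>0}\lambda_{-mN}z^{mN}\Bigr).
\]
Hence $\mathsf R\,\tau^y_m=\tau^{1/y}_m\,\mathsf R$. For $m>0$ we have
\[
\tau^y_m\equiv c_m(y)\lambda_{-mN}\pmod{\mathfrak m^2},\qquad c_m(y)=N(y^Nd^{-mN}-y^{-N}d^{mN}).
\]
Since $d^{2N}=q^{-2N}$, every $c_m(y)$ is a unit at $y_0$.
The function $c_m(1/y)$ is a unit for $m\ne r$, and has a simple zero for $m=r$.

So the $\tau^y_m$ $(m>0)$ generate $\mathfrak m$, and $\mathsf R$ preserves the $\mathfrak m$-adic filtration
of $\mathcal F$. On the associated graded space $Z\otimes\overline{\mathcal F}$ it acts as
$\rho\otimes\overline{\mathsf R}$. Here $\rho$ is the algebra endomorphism which multiplies $\lambda_{-mN}$
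by $c_m(1/y)/c_m(y)$.
Counting the factors $\lambda_{-rN}$ in all monomials, we see that $\rho$ contributes
$\varphi(p)^{-1}p^{rN}/(1-p^{rN})$ to \eqref{order}. Since $\ch Z=1/\varphi(p^N)$, the orders of vanishing of
$\det\overline{\mathsf R}$ have the generating function
\[
\frac{\varphi(p^N)}{\varphi(p)}\cdot\frac{p^{rs}-p^{rN}}{1-p^{rN}} .
\]
The rank of the Kac form at $y_0$ equals the rank of $\overline{\mathsf R}$ at $y_0$.
The corank of a matrix is at most the order of vanishing of its determinant.
Subtracting the last series from $\ch\overline{\mathcal F}$ gives the estimate. \qed

\end{document}
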